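\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Strongly damped wave equation]{Strongly damped wave equation with nonlinearities of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35B41, 35B45}
\keywords{wave equation, nonlinear damping, global attractor}

\begin{abstract}
For the two dimensional strongly damped wave equation, Khanmamedov proved well-posedness and the existence of a global attractor in $(H_0^1(\Omega)\cap L^\infty(\Omega))\times L^2(\Omega)$ under exponential growth restrictions on the damping and the source. We show that the well-posedness theorem remains true, in dimensions two and three, when both restrictions are deleted. We also obtain a finite dimensional global attractor with no upper bound on either nonlinearity. For this we assume that, up to lower order terms, either the source is monotone or one nonlinearity dominates the other on each half-line.
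\end{abstract}

\maketitle

\section{Introduction}

We are concerned with bounded solutions of
\begin{equation}\label{eq}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h ,
\end{equation}
a model of a viscoelastic medium subject to nonlinear friction and a nonlinear restoring force. Much is known when $f$ is linear. Webb \cite{W} constructed global strong solutions when $g'$ is bounded below. Attractors for sources of critical growth were obtained in \cite{CC,PS}, and their regularity was proved in \cite{PZ}. Kalantarov and Zelik treated sources of any polynomial degree \cite{KZ1}, and later strong solutions with a polynomial displacement dependent damping \cite{KZ2}. Less is known when $f$ is nonlinear. In dimension three, Dell'Oro and Pata \cite{DP1,DP2} reached critical growth of $f$ and $g$. For supercritical powers, Yang and Liu \cite{YL} obtained an attractor for a class of limit solutions, without uniqueness.

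The closest work to ours is that of Khanmamedov \cite{K}. He proved well-posedness and the existence of a global attractor in $(H_0^1\cap L^\infty)\times L^2$ in dimension two. His hypotheses are the usual dissipativity conditions, the symmetry condition $|f(-s)|\le c(1+|f(s)|)$, and the growth conditions
\begin{equation}\label{old}
|g(s)|\le c(1+e^{|s|^\gamma})\quad(\gamma<2),\qquad
\int_{-\infty}^{\infty}\frac{|f'(s)|\,ds}{s(f(s)+\lambda_1s)+1}<\infty .
\end{equation}

Our aim is to remove \eqref{old}. For well-posedness, both conditions can simply be deleted. For the attractor, either one of them suffices, and the symmetry condition is not needed. Neither is needed if $g'$ is bounded below, or if one nonlinearity dominates the other. In particular, every pair of nondecreasing $C^1$ functions with $f(0)=0$ is admissible, in dimension three as well as two. We know of no earlier result on uniqueness or attractors for \eqref{eq} in which the growth of both $f$ and $g$ is unrestricted.

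As in \cite{K}, we pass to a heat equation for $w+w_t$. We multiply it by a suitable function, integrate \emph{in time only}, and apply the elliptic maximum principle. A similar device is used for reaction-diffusion systems with control of mass \cite{Pi}. The difficulty is to find a multiplier that has the right sign against the diffusion, the damping and the source at once. Two of our multipliers are modelled on absolute stability theory: that of Popov \cite{Po} (Lemma \ref{LC}) and the nonlocal ones of O'Shea, Zames and Falb \cite{O,ZF} (Lemma \ref{LA}). The third is a truncation in the spirit of invariant rectangles \cite{CCS} (Lemma \ref{LB}).

Section 2 contains the hypotheses and the results. Section 3 gives the local theory and the $L^\infty$ estimates, and Section 4 deals with the attractor. The appendix records the forms of Kato's inequality that we use.

\section{Statement of the problem and results}

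Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded smooth domain, and let $\lambda_1$ be its first Dirichlet eigenvalue. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. The phase space is
\[
\cH=(H_0^1(\Omega)\cap L^\infty(\Omega))\times L^2(\Omega),\qquad
\|(w_0,w_1)\|_{\cH}=\|\nabla w_0\|+\|w_0\|_\infty+\|w_1\| .
\]
For $h\in L^2(\Omega)$ we study the problem
\begin{equation}\label{P}
\begin{cases}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h(x)&\text{in }(0,\infty)\times\Omega,\\
w=0&\text{on }(0,\infty)\times\partial\Omega,\\
w(0)=w_0,\quad w_t(0)=w_1&\text{in }\Omega,
\end{cases}
\end{equation}
under the dissipativity conditions
\begin{equation}\label{D}
f,g\in C^1(\mathbb R),\quad f(0)=0,\quad \inf f'>-\lambda_1,\quad
\liminf_{|s|\to\infty}\frac{g(s)}s>-\lambda_1 .
\end{equation}
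Lower order terms are measured by
\[
\omega(s)=e^{|s|^\gamma}\ \text{ for some }\gamma\in[1,2)\quad(N=2),\qquad
\omega(s)=1+s^2\quad(N=3).
\]
We shall need only \emph{one} of the following conditions. None of them limits the growth of $f$ or $g$.
\begin{itemize}
\item[(A)] There is a nondecreasing $g_0\in C^1(\mathbb R)$ such that $|g-g_0|\le c\,\omega$.
\item[(B)] On each of the half-lines $s>0$ and $s<0$, the quotient $(|g(s)|-|f(-s)|)/\omega(s)$ is bounded below or bounded above.
\item[(C)] $|f(-s)|\le c(1+|f(s)|)$ for all $s\in\mathbb R$.
\end{itemize}

\begin{definition}\label{def}
A weak solution of \eqref{P} on $[0,T]$ is a function $w\in C([0,T];H_0^1)\cap L^\infty((0,T)\times\Omega)$ with the following properties. The derivative $w_t$ belongs to $L^2(0,T;H_0^1)$ and is weakly continuous in $L^2$, $f(w_t)\in L^1((0,T)\times\Omega)$, the initial conditions hold, and
\[
\frac d{dt}\langle w_t,\phi\rangle+\langle\nabla w_t+\nabla w,\nabla\phi\rangle+\langle f(w_t)+g(w),\phi\rangle=\langle h,\phi\rangle
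\]
in $\mathcal D'(0,T)$ for every $\phi\in H_0^1\cap L^\infty$.
\end{definition}

Put $f_1(s)=f(s)+\lambda_1s$. This function is increasing and vanishes at $0$.

\begin{theorem}\label{T1}
Assume \eqref{D} and one of {\rm(A), (B), (C)}. For every $T>0$ and $(w_0,w_1)\in\cH$, problem \eqref{P} has a unique weak solution. It satisfies $w_{tt}\in L^2(\tau,T;L^2)$ for all $\tau>0$, and the map $(w_0,w_1)\mapsto(w,w_t)$ is continuous from $\cH$ to $C([0,T];\cH)$. If $\|(w_0,w_1)\|_\cH\le R$, then for $0<t\le T$
\begin{gather}
\|\nabla w(t)\|+\|w_t(t)\|+\int_0^t\big(\|\nabla w_t\|^2+\langle f_1(w_t),w_t\rangle\big)ds\le c_1(R),\label{en}\\
\|w(t)\|_\infty+\min\{1,t\}^{7/8}\|w_t(t)\|_\infty\le c_2(T,R).\label{sup}
\end{gather}
Under {\rm(A)} or {\rm(B)}, the constant $c_2$ does not depend on $T$. The difference $u$ of two such solutions satisfies
\begin{equation}\label{lip}
\|\nabla u(t)\|+\|u_t(t)\|\le c_3(T,R)\big(\|\nabla u(0)\|+\|u_t(0)\|\big).
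\end{equation}
\end{theorem}

Thus $S(t)(w_0,w_1)=(w(t),w_t(t))$ is a continuous semigroup on $\cH$. By a global attractor we mean a compact set $\cA\subset\cH$ that satisfies $S(t)\cA=\cA$ for all $t\ge0$ and attracts every bounded set in the norm of $\cH$.

\begin{theorem}\label{T2}
Assume \eqref{D} and one of {\rm(A), (B)}. Then $S(t)$ has a global attractor $\cA$ in $\cH$. The attractor is bounded in $H^2(\Omega)\times H^{7/4}(\Omega)$ and has finite fractal dimension in $\cH$.
\end{theorem}

\begin{remark}\label{R1}
Let $N=2$. The first condition in \eqref{old} implies (A) with $g_0=0$. The second gives
\[
\ln\frac{f_1(s)}{f_1(1)}\le s\int_1^s\frac{f_1'(\sigma)}{\sigma f_1(\sigma)}\,d\sigma\le Cs\qquad(s\ge1),
\]
and similarly for $s\le-1$. Hence $|f(s)|\le Ce^{C|s|}$, which implies (B). So both theorems of \cite{K} are special cases; see also Remark \ref{R3}.

For $N=2,3$, condition (A) holds whenever $\inf g'>-\infty$, whatever $f$ is. Condition (B) also admits strongly oscillating sources, such as $g(s)=se^{s^4}\sin^2s$ with $f(s)=\sinh(\sinh s)$.
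\end{remark}

\begin{remark}
We have not been able to decide whether \eqref{D} alone is sufficient. Global existence remains open when (A), (B) and (C) all fail, and the existence of the attractor remains open when (A) and (B) both fail.
\end{remark}

\section{Well-posedness}

Condition \eqref{D} is assumed throughout. Fix $\mu\in(0,\lambda_1)$ and $c_0\ge0$ such that
\begin{equation}\label{sign}
f'(s)\ge-\mu,\qquad g(s)\sgn s\ge-\mu|s|-c_0 .
\end{equation}
We use the notation
\[
G(s)=\int_0^sg,\qquad \pi_k(s)=\max\{-k,\min\{s,k\}\},\qquad Ja(t)=\int_0^te^{s-t}a(s)\,ds .
\]
With $v=w_t$ and $\varphi=w+v$, the equation becomes
\begin{equation}\label{heat}
\varphi_t-\Delta\varphi=Q:=h+(1+\lambda_1)v-f_1(v)-g(w),\qquad w=e^{-t}w_0+J\varphi .
\end{equation}
The operator $\cR=(-\Delta)^{-1}$ preserves positivity and is bounded from $L^2$ to $L^\infty$. The space $X=D((-\Delta)^{7/8})=H^{7/4}\cap H_0^1$ is compactly embedded in $H_0^1\cap L^\infty$, and
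\begin{equation}\label{sg}
\|e^{t\Delta}u\|_X\le Ct^{-7/8}e^{-\lambda_1t/2}\|u\| .
\end{equation}

We begin with the local theory.

\begin{lemma}\label{L1}
Let $w$ be a weak solution on $[0,T]$ with $\|w(t)\|_\infty\le M$ and $\|v(t)\|\le M$. Then
\begin{equation}\label{pt}
|\varphi(t)|\le e^{t\Delta}|\varphi(0)|+C_M ,
\end{equation}
where $C_M$ depends only on $M$, $\max_{|s|\le M}|g(s)|$, $h$ and $\Omega$. Moreover $(w,v)\in C([0,T];\cH)$, and for every $\tau>0$
\[
\varphi\in L^2(\tau,T;H^2)\cap H^1(\tau,T;L^2)\cap C([\tau,T];X).
\]
The same holds if $f$ and $g$ are merely locally Lipschitz and $sf_1(s)\ge0$.
\end{lemma}

\begin{proof}
We have $Q\in L^1((0,T)\times\Omega)$. Testing with eigenfunctions shows that $\varphi$ is given by Duhamel's formula, so $\varphi\in C([0,T];L^1)$. Where $|\varphi|>M$, the function $v=\varphi-w$ has the sign of $\varphi$, and therefore
\[
Q\sgn\varphi\le|h|+(1+\lambda_1)|v|+|g(w)| .
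\]
Lemma \ref{kato}(ii) with $k=M$, together with \eqref{sg}, gives \eqref{pt}.

By \eqref{pt} the functions $\varphi(t)^2$ are uniformly integrable, so $\varphi\in C([0,T];L^2)$. Also $\|\varphi(t)\|_\infty\le C(1+t^{-7/8})$. Hence $Q\in L^\infty(\tau/2,T;L^2)$, and linear parabolic theory gives the stated regularity. Finally, $w=e^{-t}w_0+J\varphi$ is continuous in $L^\infty$.
\end{proof}

\begin{remark}\label{R3}
Under the hypotheses of \cite{K}, the boundedness required in Definition \ref{def} is automatic. Indeed, $Q\sgn\varphi\le|h|+(1+\lambda_1)|v|+|g(w)|+|f_1(-w)|$ everywhere. The right side is bounded in $L^2$ by Remark \ref{R1} and Trudinger's inequality \cite{T}, so Lemma \ref{kato}(ii) with $k=0$ bounds $w$.
\end{remark}

Lemma \ref{L1} allows us to test the equation with $v$. For $E=\frac12\|v\|^2+\frac12\|\nabla w\|^2+\langle G(w),1\rangle-\langle h,w\rangle$ we get
\begin{equation}\label{lyap}
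\frac{dE}{dt}=-\|\nabla v\|^2-\langle f(v),v\rangle\le-\Big(1-\frac\mu{\lambda_1}\Big)\|\nabla v\|^2 .
\end{equation}
Together with \eqref{sign}, this proves \eqref{en} for every weak solution. In the same way, the difference $u$ of two weak solutions bounded by $M$ satisfies
\begin{equation}\label{diff}
\frac d{dt}\big(\|u_t\|^2+\|\nabla u\|^2\big)+2\Big(1-\frac\mu{\lambda_1}\Big)\|\nabla u_t\|^2\le2\max_{|s|\le M}|g'(s)|\,\|u\|\,\|u_t\| .
\end{equation}
By Gronwall's lemma, weak solutions are unique.

\begin{lemma}\label{L2}
For every $R>0$ there is $t_0(R)\in(0,1]$ such that, if $\|(w_0,w_1)\|_\cH\le R$, then \eqref{P} has a weak solution on $[0,t_0(R)]$ with $|w|\le R+1$.
\end{lemma}

\begin{proof}
First let $w_1\in L^\infty$. Replace $f$ by $f\circ\pi_n$ and $g$ by $g\circ\pi_{R+1}$. The system \eqref{heat} for $(w,\varphi)$ is then globally Lipschitz in $L^2\times L^2$. By linear theory and \eqref{sg}, its mild solution is a weak solution of the truncated problem. Testing with $v$ gives $\|v\|\le C(R)$ on $[0,1]$.

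As long as $\|w\|_\infty\le R+1$ and $t\le1$, estimate \eqref{pt} gives
\[
\|w(t)\|_\infty\le R+C(R)t^{1/8},\qquad \|v(t)\|_\infty\le\|w_1\|_\infty+C(R),
\]
with $C(R)$ independent of $n$. Hence, for large $n$, neither truncation is active on an interval $[0,t_0(R)]$.

For general $w_1$, let $w^k$ be the solution with data $(w_0,\pi_kw_1)$. By \eqref{diff}, the pairs $(w^k,v^k)$ converge in $C([0,t_0];H_0^1\times L^2)$, and $v^k$ converges in $L^2(0,t_0;H_0^1)$. By \eqref{en}, the functions $f(v^k)$ are uniformly integrable, so they converge in $L^1$. The limit is the required solution.
\end{proof}

The solution therefore extends to a maximal interval $[0,T_*)$, and $T_*$ can be finite only if $\|w(t)\|_\infty$ is unbounded.

\medskip
\noindent\emph{Conventions for Lemmas \ref{LC}--\ref{LB}.} We move the origin of time to $t_0(R)$. By the preceding results,
\begin{equation}\label{rho}
\|\nabla w_0\|,\ \|w_0\|_\infty,\ \|w_1\|_\infty\le\rho
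\end{equation}
for some $\rho=\rho(R)$. For every $T<T_*$, the functions $w$ and $v$ are bounded on $(0,T)\times\Omega$, and $\varphi\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. This justifies the calculations below, in which time integrals are taken at almost every fixed $x$. The constants $C$ depend on $\rho,f,g,h,\Omega$, but not on $T$. We put
\[
V(x)=\int_0^Tv(t,x)^2dt .
\]
By \eqref{en} and the embedding $H_0^1\subset L^4$,
\begin{equation}\label{V}
\|V\|\le\int_0^T\|v\|_4^2\,dt\le C,\qquad \|w(t)^2\|\le C .
\end{equation}

\begin{lemma}\label{LC}
Assume {\rm(C)}. There is $\tau_0>0$, independent of $\rho$, such that $\|w(T)\|_\infty\le C$ whenever $T\le\tau_0$ and $T<T_*$.
\end{lemma}

\begin{proof}
Let $d(s)=sf_1(s)\ge(\lambda_1-\mu)s^2$. Since $|f_1(s)|\ge(\lambda_1-\mu)|s|$, the function $f_1$ also satisfies (C). Considering the cases $|b|\le|a|$ and $|a|<|b|$, we find $c_*$, depending only on $f$ and $\lambda_1$, such that
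\[
|f_1(a)|\,|b|\le c_*\big(1+d(a)+d(b)\big)\qquad(a,b\in\mathbb R).
\]
Take $\tau_0=1/(2c_*)$. For $T\le\tau_0$,
\[
\int_0^T|f_1(v)|\,|w-w_0|\,dt\le\int_0^T\!\!\int_0^t|f_1(v(t))|\,|v(s)|\,ds\,dt\le C+\frac12\int_0^Td(v)\,dt .
\]
Also $|f_1(v)w_0|\le\frac12d(v)+C$. Since $\varphi=v+w_0+(w-w_0)$, it follows that $\int_0^Tf_1(v)\varphi\,dt\ge-C$. Next, $\int_0^T\varphi_t\varphi\,dt\ge-C$, and by \eqref{sign}
\[
\int_0^Tg(w)\varphi\,dt=G(w(T))-G(w_0)+\int_0^Tg(w)w\,dt\ge-C\Big(1+w(T)^2+\int_0^Tw^2dt\Big).
\]
Put $U=\int_0^T\varphi^2dt$. Lemma \ref{kato}(i) and \eqref{heat} give
\[
\frac U2\le\cR\int_0^T(-\Delta\varphi)\varphi\,dt\le C\,\cR\Big[1+w(T)^2+\int_0^Tw^2dt+(|h|+V^{1/2})U^{1/2}\Big].
\]
By \eqref{V}, $\|U\|_\infty\le C+C\|U\|_\infty^{1/2}$. Hence $|w(T)|\le\rho+U^{1/2}\le C$.
\end{proof}

For estimates that are uniform in time, the lower order terms must be integrable over the whole time axis. The next lemma provides this.

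\begin{lemma}\label{tail}
There is $K=K(\rho)\ge1$ such that the functions
\[
\xi=\omega(w)\mathbf 1_{\{|w|>K\}},\qquad Y=\Big(\int_0^T\xi^2dt\Big)^{1/2}
\]
satisfy $\|Y\|\le C$.
\end{lemma}

\begin{proof}
Let $\psi=\cR(|h|+\mu|w|+c_0)$. By \eqref{en}, $0\le\psi\le K-1$ for some $K=K(\rho)$. Moreover $\|\psi_t\|\le C\|v\|$. By \eqref{sign},
\[
v_t-\Delta(v+w-\psi)+f(v)=h-g(w)+\Delta\psi\le0\quad\text{where }w>0 .
\]
Test this with $\theta=\min\{1,(w-\psi)_+\}$. Using $|\theta_t|\le|v|+|\psi_t|$ and $|f(v)|\le C|v|+vf_1(v)$, we obtain
\begin{align*}
\frac d{dt}\langle v,\theta\rangle+\|\nabla\theta\|^2
&\le\|v\|\,\|\theta_t\|+\|\nabla v\|\,\|\nabla\theta\|+\langle|f(v)|,\theta\rangle\\
&\le\tfrac12\|\nabla\theta\|^2+C\|\nabla v\|^2+\langle f_1(v),v\rangle .
\end{align*}
Thus $\int_0^T\|\theta\|_6^2\,dt\le C$. We have $\theta=1$ where $w>K$, and the same argument applies to $-w$. Therefore
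\[
\int_0^T|\{|w(t)|>K\}|^{1/3}dt\le C .
\]
Finally, $\|\omega(w(t))\|_3\le C$ by Trudinger's inequality if $N=2$, and by Sobolev's inequality if $N=3$. H\"older's inequality gives $\|\xi(t)\|^2\le C|\{|w(t)|>K\}|^{1/3}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{LA}
Assume {\rm(A)}. Then $\|w(T)\|_\infty\le C$ for all $T<T_*$.
\end{lemma}

\begin{proof}
\textit{Step 1: the multiplier.} The multiplier is essentially $\varphi$ minus an average of the future values of $w$. We modify it by a weight and a cut-off, because $w_0$ need not belong to $H^2$.

Let $m(t)=1+e^{-t}$, and define a positive measure on $[0,T]$ by $d\nu=(m-m')\,ds+m(T)\delta_T$. Put
\[
\cL a(t)=\int_{[t,T]}e^{t-s}a(s)\,d\nu(s).
\]
Fubini's theorem and integration by parts give
\begin{gather}
\int_0^Tb\,\cL a\,dt=\int a\,Jb\,d\nu,\qquad \int_0^Tm(a'+a)\,dt=\int a\,d\nu-2a(0),\label{id1}\\
\cL a(t)-m(t)a(t)=\int_t^Te^{t-s}m(s)a'(s)\,ds .\label{id2}
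\end{gather}
In particular $\cL1=m$. Define
\[
z=J\varphi=w-e^{-t}w_0,\qquad y=z-\pi_{\rho e^{-t}}(z),\qquad \beta=m\varphi-\cL y .
\]
Then $z\in H^1(0,T;H^2\cap H_0^1)$. Since $|w_0|\le\rho$,
\begin{equation}\label{y}
y\text{ lies between }0\text{ and }w,\qquad |w-y|\le2\rho e^{-t}.
\end{equation}
By \eqref{id2} with $a=w$,
\begin{equation}\label{beta}
\beta=mv-\int_t^Te^{t-s}m(s)v(s)\,ds+r,\qquad r=\cL(w-y),\quad|r|\le4\rho e^{-t}.
\end{equation}
Hence $\int_0^T\beta^2dt\le C(1+V)$, and for $a\in L^2(0,T)$
\begin{equation}\label{dual}
\int_0^T\beta a\,dt=\int_0^Tmv\,(a-Ja)\,dt+\int(w-y)\,Ja\,d\nu .
\end{equation}

We may assume $g_0(0)=0$. The function $g_1=(g-g_0)\circ\pi_K$ is bounded and Lipschitz, and $g_2=g-g_0-g_1$ satisfies $|g_2(w)|\le C\xi$. We multiply the equation
\begin{equation}\label{ell}
-\Delta\varphi+f_1(v)+g_0(w)=h-v_t+\lambda_1v-g_1(w)-g_2(w)
\end{equation}
by $\beta$ and integrate over $(0,T)$.

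\textit{Step 2: the diffusion.} Write $\beta=m(z_t+z)-\cL z+\cL(z-y)$. Use \eqref{id1}, \eqref{id2} with $a=z$, and the identity $\varphi-J\varphi=z_t$. This gives
\[
\int_0^T\beta(-\Delta\varphi)\,dt=\int_0^Tmz_t(-\Delta z_t)\,dt+\int\pi_{\rho e^{-s}}(z)(-\Delta z)\,d\nu(s).
\]
Each $\pi_k$ is the derivative of a nonnegative convex function vanishing at $0$. Since $v=z_t-e^{-t}w_0$, Lemma \ref{kato}(i) yields
\begin{equation}\label{s2}
\cR\int_0^T\beta(-\Delta\varphi)\,dt\ge\frac12\int_0^Tz_t^2\,dt\ge\frac{V-\rho^2}4 .
\end{equation}

\textit{Step 3: the damping.} Let $F(a)=\int_0^af_1$ and $\Phi(a)=af_1(a)-F(a)$. Both functions are nonnegative, and the convexity of $F$ gives
\begin{equation}\label{young}
f_1(a)\,b\le\Phi(a)+F(b)\qquad(a,b\in\mathbb R).
\end{equation}
Apply this in \eqref{beta} with $a=v(t)$ and $b=v(s)$. The terms containing $F$ have a nonnegative sum, because
\[
\int_0^T\!\!\int_t^Te^{t-s}m(s)F(v(s))\,ds\,dt\le\int_0^TmF(v)\,dt .
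\]
Consequently
\begin{align*}
\int_0^Tf_1(v)(\beta-r)\,dt&\ge\int_0^T\Big(m(t)-\int_t^Te^{t-s}m(s)\,ds\Big)\Phi(v)\,dt\\
&\ge\int_0^T\big(e^{t-T}+\tfrac12e^{-t}\big)\Phi(v)\,dt .
\end{align*}
Taking $b=\pm8\rho$ in \eqref{young} gives $|f_1(v)r|\le\frac12e^{-t}(\Phi(v)+C)$. Taking $b=\pm1$ gives $|f_1(v)|\le\Phi(v)+C$. Thus
\begin{equation}\label{s3}
\int_0^Tf_1(v)\beta\,dt\ge Z-C,\qquad Z:=\int_0^Te^{t-T}|f_1(v)|\,dt .
\end{equation}

\textit{Step 4: the source.} The function $G_0(a)=\int_0^ag_0$ is convex and nonnegative, and $G_0(y)\le G_0(w)$ by \eqref{y}. By convexity and $\cL1=m$,
\begin{align*}
g_0(w)(mw-\cL y)&=\int_{[t,T]}e^{t-s}g_0(w(t))\big(w(t)-y(s)\big)\,d\nu(s)\\
&\ge mG_0(w)-\cL[G_0(y)] .
\end{align*}
Add $mg_0(w)v=m\,\partial_tG_0(w)$ and integrate. By \eqref{id1} and $J1\le1$,
\begin{equation}\label{s4}
\int_0^Tg_0(w)\beta\,dt\ge\int\big(G_0(w)-G_0(y)\big)\,d\nu-2G_0(w_0)\ge-C .
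\end{equation}

\textit{Step 5: the right side of \eqref{ell}.} We use \eqref{y} and \eqref{dual}, the identity $a-Ja=Ja'+e^{-t}a(0)$, and the fact that $J$ is a contraction in $L^2(0,T)$ and in $L^\infty(0,T)$. The choices $a=1$ and $a=g_1(w)$ give
\[
\Big|\int_0^T\beta\,dt\Big|\le C(1+V)^{1/2},\qquad\Big|\int_0^T\beta g_1(w)\,dt\Big|\le C(1+V).
\]
For $a=v_t$ we have $Jv_t=v-Jv-e^{-t}w_1$. Hence
\[
\int_0^T(Jv_t)^2dt\le C(1+V),\qquad |Jv_t(T)|\le|v(T)|+V^{1/2}+\rho .
\]
Since $m$ decreases, $\int_0^Tmvv_t\,dt\ge\frac12v(T)^2-\rho^2$. Therefore
\[
\int_0^T\beta v_t\,dt\ge\tfrac12v(T)^2-4\rho|v(T)|-C(1+V)\ge-C(1+V).
\]
The terms $\lambda_1v$ and $g_2(w)$ are estimated by the Cauchy--Schwarz inequality. Combining these bounds with \eqref{s2}, \eqref{s3} and \eqref{s4}, we obtain
\[
\tfrac14V+\cR Z\le C+C\,\cR\big[1+V+(1+V)^{1/2}(|h|+Y)\big]\le C+C\|V\|_\infty^{1/2}.
\]
The last inequality uses \eqref{V} and Lemma \ref{tail}. Hence
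\begin{equation}\label{key}
\|V\|_\infty+\|\cR Z\|_\infty\le C .
\end{equation}

\textit{Step 6: the bound for $w$.} If $T\le1$, then $|w(T)|\le\rho+V^{1/2}\le C$. If $T>1$, put $\bar\varphi=\int_{T-1}^T\varphi\,dt$ and $\kappa=2\|V\|_\infty^{1/2}$. For $t\in[T-1,T]$ we have $|\bar\varphi-w(t)|\le\kappa$. So $w(t)$ has the sign of $\bar\varphi$ wherever $|\bar\varphi|>\kappa$. Moreover
\[
-\Delta\bar\varphi=h-v(T)+v(T-1)-\int_{T-1}^T\big(f(v)+g(w)\big)dt .
\]
Lemma \ref{kato}(i) and \eqref{sign} now give
\[
(|\bar\varphi|-\kappa)_+\le\cR\Big[|h|+|v(T)|+|v(T-1)|+eZ+\int_{T-1}^T(\lambda_1|v|+\mu|w|+c_0)\,dt\Big].
\]
By \eqref{en} and \eqref{key}, both $\kappa$ and the right side are bounded by $C$. Thus $|w(T)|\le|\bar\varphi|+\kappa\le C$.
\end{proof}

\begin{lemma}\label{LB}
Assume {\rm(B)}. Then $\|w(T)\|_\infty\le C$ for all $T<T_*$.
\end{lemma}

\begin{proof}
Note that $|s|\le\omega(s)$. By (B), we can assign to each half-line one of two types, so that on this half-line
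\[
\text{(i)}\ \ |f_1(-s)|\le|g(s)|+C\omega(s),\qquad\text{or}\qquad\text{(ii)}\ \ |g(s)|\le|f_1(-s)|+C\omega(s).
\]
Let $\chi$ solve the Dirichlet problem
\[
\chi_t-\Delta\chi=h+(1+\lambda_1)v-g(\pi_Kw),\qquad\chi(0)=\varphi(0).
\]
By \eqref{en}, \eqref{sg} and \eqref{rho}, $|\chi|\le k$ for some $k=k(\rho)\ge K$. Put $u=\varphi-\chi$ and $p(s)=|g(s)|\,\mathbf 1_{\{|s|>2k\}}\sgn s$. By \eqref{sign}, $|g(w)-g(\pi_Kw)-p(w)|\le C\xi$. Hence
\begin{equation}\label{u}
|u_t-\Delta u+f_1(v)+p(w)|\le C\xi,\qquad u(0)=0 .
\end{equation}
Let $p_0=p$ on a half-line of type (i), and $p_0=0$ on a half-line of type (ii).

It suffices to consider times $T$ at which $M:=\|w(T)\|_\infty=\max_{t\le T}\|w(t)\|_\infty$. Let $L=L(\rho)>0$ be a number to be chosen later. We shall derive a contradiction from the assumption
\begin{equation}\label{big}
M-L-k\ge\max_\pm|f_1(\pm(L+k))| .
\end{equation}
Set $k_\pm=k$ if the half-line $\pm s>0$ has type (i), and $k_\pm=M-L$ if it has type (ii). The multiplier is
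\[
\beta=(u-k_+)_+-(-u-k_-)_+ .
\]
Since $k_\pm\ge k\ge|\chi|$, the function $\varphi=v+w$ has the sign of $\beta$ wherever $\beta\ne0$. We claim that
\begin{equation}\label{claim}
\big(f_1(v)+p(w)\big)\beta\ge p_0(w)v-C(|v|+\xi)|\beta| ,
\end{equation}
with $C$ independent of $L$ and $M$.

If $|w|\le2k$, then $p(w)=0$, and $f_1(v)\beta$ can be negative only when $|v|\le2k$. So \eqref{claim} holds in this case. By symmetry it remains to consider $w>2k$. Then $p(w)=|g(w)|$ and $\xi=\omega(w)$.

Suppose that the positive half-line has type (i). Put $b=w-\chi-k>0$, so that $\beta\ge v+b$. If $v\beta\ge0$, the left side of \eqref{claim} is at least $p(w)\beta\ge p(w)v$. Otherwise $-w<v<0<\beta=v+b<b$, and
\begin{align*}
\big(f_1(v)+p(w)\big)\beta-p(w)v&=f_1(v)\beta+p(w)b\\
&\ge\big(|g(w)|-|f_1(-w)|\big)\beta\ge-C\xi\beta .
\end{align*}

Suppose that it has type (ii). If $\beta<0$, then $v<-w$, so $f_1(v)+p(w)\le C\xi$. If $\beta>0$ and $v\ge0$, the left side of \eqref{claim} is nonnegative. If $\beta>0$ and $v<0$, then $v+w>M-L-k$. Hence $v>-L-k$ and $w>M-L-k$, and \eqref{big} gives $|f_1(v)|\le w\le\xi$. This proves \eqref{claim}.

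We have $\int_0^Tu_t\beta\,dt=\frac12\beta(T)^2\ge0$. Also $\int_0^Tp_0(w)v\,dt\ge-C$, because $\int_0^sp_0\ge0$ for all $s$ and $|w_0|\le\rho$. Put $U=\int_0^T\beta^2dt$. From \eqref{u}, \eqref{claim} and Lemma \ref{kato}(i),
\[
\frac U2\le\cR\int_0^T(-\Delta u)\beta\,dt\le C\,\cR\big[1+(V^{1/2}+Y)U^{1/2}\big]\le C+C\|U\|_\infty^{1/2}.
\]
Thus $\|U\|_\infty^{1/2}\le C_*$, with $C_*$ independent of $L$ and $M$. Since $|\varphi|\le k+(M-L)+|\beta|$, the second formula in \eqref{heat} gives
\[
M\le\rho+k+(M-L)+C_* .
\]
This is impossible for $L=\rho+k+C_*+1$. So \eqref{big} fails for this $L$, and $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under (A) or (B), Lemmas \ref{LA} and \ref{LB} show that $T_*=\infty$ and $\|w(t)\|_\infty\le C(R)$ for all $t$. Under (C), Lemma \ref{LC} shows that $T_*>\tau_0$. By \eqref{en} and \eqref{pt}, condition \eqref{rho} holds again at time $\tau_0$, with a new constant that depends only on $R$. Since $\tau_0$ is independent of $\rho$, we reach any $T$ in finitely many steps. In all cases \eqref{sup} follows from \eqref{pt}, and \eqref{lip} follows from \eqref{diff}.

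It remains to prove continuous dependence in $L^\infty$. Let the data of $w^n$ converge in $\cH$ to those of $w$, and fix $t>0$. By \eqref{sup}, \eqref{sg} and Duhamel's formula on $[t/2,t]$, the sequence $\varphi^n(t)$ is bounded in $X$. It converges in $L^2$ by \eqref{lip}, and hence in $L^\infty$. Since $\|\varphi^n(t)\|_\infty\le C(1+t^{-7/8})$, dominated convergence gives $\varphi^n\to\varphi$ in $L^1(0,T;L^\infty)$. By \eqref{heat}, $w^n\to w$ in $C([0,T];L^\infty)$.
\end{proof}

\section{Dissipativity and asymptotic compactness}

In this section we assume (A) or (B). By Theorem \ref{T1}, the orbit of every bounded set is bounded in $\cH$. From \eqref{heat},
\begin{equation}\label{split}
S(t)(w_0,w_1)=e^{-t}(w_0,-w_0)+\big(J\varphi(t),\,\varphi(t)-J\varphi(t)\big).
\end{equation}

\begin{lemma}\label{ac}
If $\{\zeta_n\}$ is bounded in $\cH$ and $t_n\to\infty$, then $\{S(t_n)\zeta_n\}$ is relatively compact in $\cH$.
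\end{lemma}

\begin{proof}
Consider data in a bounded set. By \eqref{sup}, $Q(t)$ is bounded in $L^2$ for $t\ge1/2$. By \eqref{sg}, $\varphi(t)$ is then bounded in $X$ for $t\ge1$. Applying \eqref{split} from time $1$, we see that $S(t)\zeta_n$ lies within distance $Ce^{-t}$ of a fixed ball of $X\times X$. This ball is compact in $\cH$.
\end{proof}

\begin{lemma}\label{pd}
There is a bounded subset of $\cH$ that attracts every point of $\cH$.
\end{lemma}

\begin{proof}
The energy $E$ is continuous on $\cH$, and by \eqref{lyap} it is a strict Lyapunov function. By Lemma \ref{ac} and LaSalle's principle, every trajectory approaches the set of equilibria. An equilibrium $(w,0)\in\cH$ satisfies $-\Delta w+g(w)=h$. Testing with $w$ and using \eqref{sign} gives $\|\nabla w\|\le C$. Lemma \ref{kato}(i) then gives $|w|\le\cR(|h|+\mu|w|+c_0)\le C$. So the set of equilibria is bounded in $\cH$.
\end{proof}

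\begin{proof}[Proof of Theorem \ref{T2}]
A continuous semigroup has a global attractor if it is asymptotically compact, has a bounded set attracting every point, and has bounded orbits of bounded sets \cite[Theorem 3.4.6]{H}. So $\cA$ exists. By invariance and the proof of Lemma \ref{ac}, it is bounded in $X\times X$.

Every point of $\cA$ lies on a complete trajectory in $\cA$, and on this trajectory $w(0)=\int_{-\infty}^0e^s\varphi(s)\,ds$. Hence
\[
-\Delta w(0)=h-v(0)+\int_{-\infty}^0e^s\big(v-f(v)-g(w)\big)ds .
\]
The right side is bounded in $L^2$, which gives the $H^2$ bound.

For the dimension we use the covering argument of \cite{EMZ}. Choose $\tau$ so that the linear map $(w_0,w_1)\mapsto e^{-\tau}(w_0,-w_0)$ has norm at most $1/4$ in $\cH$. On $\cA$, both $w$ and $v$ are uniformly bounded. By \eqref{lip}, the function $Q\in L^\infty(0,\tau;L^2)$ is therefore a Lipschitz function of the initial point in $\cA\subset\cH$. By Duhamel's formula and \eqref{sg}, the last term of \eqref{split} at $t=\tau$ is a Lipschitz map from $\cA\subset\cH$ to $X\times X$.

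The embedding $X\times X\subset\cH$ is compact. Hence there is $n_0$, independent of $\varepsilon$, with the following property: if $B\subset\cA$ has diameter at most $\varepsilon$, then $S(\tau)B$ is a union of $n_0$ sets of diameter at most $\varepsilon/4+\varepsilon/4$. Since $S(\tau)\cA=\cA$, induction covers $\cA$ by $n_0^j$ sets of diameter at most $2^{-j}\operatorname{diam}\cA$. The fractal dimension of $\cA$ is therefore at most $\log_2n_0$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{kato}
{\rm(i)} Let $\Psi$ be a convex $C^1$ function with $\Psi(0)=0$, or let $\Psi(s)=(|s|-k)_+$ with $k\ge0$ and $\Psi'(s):=\mathbf 1_{\{|s|>k\}}\sgn s$. Then every $u\in H^2\cap H_0^1$ satisfies
\[
\Psi(u)\le\cR\big[\Psi'(u)(-\Delta u)\big].
\]
{\rm(ii)} Let $u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}Q(s)\,ds$, where $u_0\in L^1(\Omega)$ and $Q\in L^1((0,T)\times\Omega)$. Then for $k\ge0$
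\[
(|u(t)|-k)_+\le e^{t\Delta}|u_0|+\int_0^te^{(t-s)\Delta}\big[\mathbf 1_{\{|u|>k\}}Q\sgn u\big](s)\,ds .
\]
\end{lemma}

\begin{proof}
First let $\Psi$ be smooth and convex, with $\Psi(0)=0$ and $\Psi'$ bounded. In case (i), $u\in L^\infty$ and $\nabla u\in L^4$. So $\Psi(u)\in H^2\cap H_0^1$ and $-\Delta\Psi(u)\le\Psi'(u)(-\Delta u)$, and we apply $\cR$.

In case (ii), if $u_0$ and $Q$ are smooth and compactly supported, then $(\partial_t-\Delta)\Psi(u)\le\Psi'(u)Q$. Hence
\[
\Psi(u(t))\le e^{t\Delta}\Psi(u_0)+\int_0^te^{(t-s)\Delta}[\Psi'(u)Q](s)\,ds .
\]
This inequality extends to $L^1$ data, because $e^{t\Delta}$ is a contraction in $L^1$.

Finally, approximate the given $\Psi$ by such functions $\Psi_j$, with $\Psi_j'\to\Psi'$ pointwise. We can take $\Psi_j'$ uniformly bounded on the range of $u$ in case (i), and $|\Psi_j'|\le1$ in case (ii), where $\Psi(s)=(|s|-k)_+$. Dominated convergence completes the proof.
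\end{proof}

\end{document}
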